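# A short proof of the face number formula for beta-star polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godland, Kabluchko and Thäle computed the expected f-vector of beta-star polytopes. Their formula gives the expected face numbers of the typical Poisson–Voronoi cell and of the Poisson zero cell in hyperbolic space. We give a short, self-contained proof for the full parameter range. The beta-star intensity is an exponentially tilted mixture of Gaussian laws. This reduces the formula to one computation about facets, and that computation follows from two textbook independence properties.

## 1. Introduction

### 1.1 The theorem

For $n\ge1$ and $\lambda>0$ put
$$c_{n,\lambda}=\frac{\Gamma(\frac{n+\lambda}2)}{\pi^{n/2}\,\Gamma(\frac\lambda2)},$$
and define the *beta-star measure* and the *beta-prime law* on $\mathbb R^n$ by
$$\mu_{n,\lambda}(dx)=\frac{c_{n,\lambda}\,\mathbf 1_{\{|x|>1\}}}{(|x|^2-1)^{(n+\lambda)/2}}\,dx,\qquad 
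\nu_{n,\lambda}(dx)=\frac{c_{n,\lambda}}{(|x|^2+1)^{(n+\lambda)/2}}\,dx .$$
Let $\nu_{0,\lambda}$ be the unit mass on $\mathbb R^0$.

Let $\zeta_d$ be a Poisson process with intensity measure $\alpha\mu_{d,\lambda}$, and let $P_d$ be the closed convex hull of its atoms. We assume throughout that
$$\lambda>1\text{ and }\alpha>0,\qquad\text{or}\qquad \lambda=1\text{ and }\alpha>(d-1)\pi. \tag{H}$$
If (H) holds in dimension $d$, it holds in every smaller dimension.

Write $[x_1,\dots,x_m]$ for a convex hull and $f_k$ for the number of $k$-faces. For a polytope $G$, let $\sigma_k(G)$ be the sum of its internal angles at its $k$-faces. Angles are measured in the affine hull of $G$, and the full angle is $1$. In particular, $\sigma_{\dim G}(G)=1$.

Put $p(h)=\exp\{-\alpha\,\mu_{1,\lambda}((h,\infty))\}$ for $h>1$, and $p(h)=0$ for $h\le1$. Define
$$I_m=\frac{\alpha^m}{m!}\int_1^\infty p(h)\,\mu_{1,m\lambda}(dh),\qquad 
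J_{m,k+1}=\mathbb E\,\sigma_k([Z_1,\dots,Z_m]),$$
where $Z_1,\dots,Z_m$ are independent with law $\nu_{m-1,\lambda}$.

The numbers $I_1,\dots,I_d$ are finite under (H). Indeed, for $\lambda=1$ we have $p(h)=(\frac{h-1}{h+1})^{\alpha/(2\pi)}$, and for $\lambda>1$ the function $p$ decays faster than any power of $h-1$ as $h\downarrow1$.

**Theorem** (Godland–Kabluchko–Thäle [3, Theorems 2.4(i) and 2.9]). *Let $d\ge1$ and assume (H). Then $P_d$ is almost surely a polytope containing the closed unit ball in its interior, and for $0\le k\le d-1$,*
$$\mathbb E f_k(P_d)=2\sum_{s=0}^{\lfloor (d-k-1)/2\rfloor} I_{d-2s}\,J_{d-2s,\,k+1}. \tag{1}$$

In the notation of [3], we have $\lambda=2\beta-d$ and
$$P_d=P_{d,\alpha,\beta},\qquad I_m=\mathbb I^*_{\alpha,m}(2\beta-d),\qquad J_{d-2s,k+1}=\tilde{\mathbb J}_{d-2s,k+1}\big(\beta-s-\tfrac12\big).$$
By polarity, the case $\lambda=1$ describes the hyperbolic Poisson zero cell, and the case $\lambda=d$ describes the typical hyperbolic Poisson–Voronoi cell [3, Section 3].

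### 1.2 Previous work

To my knowledge, the only existing proof of (1) is the original one. It adapts the method of Kabluchko, Thäle and Zaporozhets [11] for beta and beta-prime polytopes, and has five ingredients:

1. Hoffmann-Jørgensen's theorem on random coverings [7], to show that $P_d$ is a polytope.
2. The Affentranger–Schneider formula for random projections [1].
3. A canonical decomposition of beta-star measures, derived from the affine Blaschke–Petkantschin formula and Miles's formula for the volume moments of beta-prime simplices.
4. A computation of expected external angles at faces of every dimension.
5. The canonical decomposition and an angle theorem for beta-prime laws [11, Theorems 3.6 and 4.1], to identify the factor $J$.

Later work treats related models. Kabluchko and Steigenberger [10] study beta polytopes with unequal parameters. Kabluchko and Schange [9] study convex hulls of Gaussian points with fixed, unequal variances. Gusakova, Kabluchko and Thäle [6] use the case $\lambda=1$ of (1) as an input. Bühler, Gusakova and Recke [2] show that $P_d$ is also a polytope for $d\ge2$, $\lambda=1$ and $\alpha=(d-1)\pi$. That case lies outside (H), and its expected number of facets is infinite [3].

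### 1.3 What is new

The contribution of this paper is a proof that uses none of these five ingredients. Its centre is the identity
$$\mathbb E\sum_{G\text{ facet of }P_d}\sigma_k(G)=2I_dJ_{d,k+1}. \tag{2}$$
By a classical observation on angle deficiencies, the left side is the expected number of $k$-faces lost in a projection to dimension $d-2$. So (1) is a telescoping sum.

The new step is to prove (2) by writing $\mu_{d,\lambda}$ as a tilted Gaussian mixture. The product form of (2) then comes from independence, and no normalizing constant has to be evaluated.

Besides elementary convexity, the proof uses only the following standard facts.

* **Poisson processes.** We use the mapping theorem and the Mecke formula [13, Theorem 4.4]. For a Poisson process $\zeta$ with diffuse intensity measure $\Lambda$ and a measurable $\Phi\ge0$, the latter says
$$\mathbb E\sum_{x_1,\dots,x_d\in\zeta\text{ distinct}}\Phi(x,\zeta)=\int\mathbb E\,\Phi(x,\zeta\cup\{x_1,\dots,x_d\})\,\Lambda^{\otimes d}(dx).$$
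* **Gaussian vectors.** Uncorrelated jointly Gaussian vectors are independent.
* **Gamma variables.** If $\tau_1,\dots,\tau_m$ are independent gamma variables of shape $a$, then $T=\sum\tau_i$ is gamma of shape $ma$ and is independent of $(\tau_i/T)_{i\le m}$.

Lemmas 1–3 below are known statements, and we prove them in full. Section 3 is not needed for the theorem. It shows that the same method also gives the external angle sums of [3] and Kabluchko's integral formula [8] for $J_{m,\ell}$.

## 2. The proof

### 2.1 A Gaussian representation

Call a random vector $g\in\mathbb R^n$ *normal* if it has density $\pi^{-n/2}e^{-|x|^2}$. Let $g$ be normal, and let $\tau$ be an independent gamma variable of shape $\lambda/2$ and scale $1$. The pair $(\tau,g/\sqrt\tau)$ has density
$$\frac{t^{(n+\lambda)/2-1}\,e^{-t(|x|^2+1)}}{\pi^{n/2}\,\Gamma(\lambda/2)},\qquad t>0,\ x\in\mathbb R^n.$$
Integrating over $t$ gives the classical fact that $g/\sqrt\tau$ has law $\nu_{n,\lambda}$.

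If we first multiply the density by $e^{2t}$, then $|x|^2+1$ becomes $|x|^2-1$. Hence, for all $n\ge 1$ and $\lambda>0$,
$$\int\varphi\,d\mu_{n,\lambda}=\mathbb E\big[e^{2\tau}\varphi(g/\sqrt\tau)\big] \tag{3}$$
whenever $\varphi\ge0$ is measurable and vanishes on the closed unit ball.

Orthogonal projections of normal vectors are normal. So (3) shows that the image of $\mu_{d,\lambda}$ under an orthogonal projection onto an $m$-dimensional subspace equals $\mu_{m,\lambda}$ outside the closed unit ball. In particular, for a unit vector $u$ and $h>1$,
$$\mathbb P\big(\zeta_d\text{ has no atom in }\{x:\langle x,u\rangle>h\}\big)=p(h). \tag{4}$$

### 2.2 The hull is a polytope

**Lemma 1.** *Almost surely, $P_d$ is a simplicial polytope containing the closed unit ball in its interior.*

*Proof.* We use a union bound over a net. On the half-space $\{x_1>1\}$ write $x=(h,\sqrt{h^2-1}\,z)$ with $h>1$ and $z\in\mathbb R^{d-1}$. Since $|x|^2-1=(h^2-1)(1+|z|^2)$, the measure $\mu_{d,\lambda}$ becomes $\mu_{1,\lambda}(dh)\,\nu_{d-1,\lambda+1}(dz)$.

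For $R\ge1$ and small $\varepsilon>0$ let
$$D=\{x:\ 1+9R^2\varepsilon^2\le h\le2,\ |z|\le R\}.$$
Let $x\in D$, and let $u$ be a unit vector with $|u-e_1|\le\varepsilon$. With $r=\sqrt{h-1}\ge3R\varepsilon$, we have
$$\langle x,u\rangle-1\ \ge\ h\big(1-\tfrac{\varepsilon^2}2\big)-\varepsilon R\sqrt{h^2-1}-1\ \ge\ r^2-\varepsilon^2-2R\varepsilon r\ >\ 0. \tag{5}$$
As $\varepsilon\downarrow0$,
$$\frac{\alpha\,\mu_{d,\lambda}(D)}{\log(1/\varepsilon)}\ \longrightarrow\ 
\begin{cases}\infty,&\lambda>1,\\[2pt] \frac\alpha\pi\,\nu_{d-1,2}(\{|z|\le R\}),&\lambda=1.\end{cases}$$
By (H), we can fix $R$ so that this limit exceeds $d-1$. Then the probability that $D$ contains no atom is $o(\varepsilon^{d-1})$.

Take an $\varepsilon$-net of the unit sphere with $O(\varepsilon^{1-d})$ points, and attach a rotated copy of $D$ to each point. With probability tending to $1$, every copy contains an atom. By (5), the support function of $P_d$ therefore almost surely exceeds $1$ on the whole sphere.

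Only finitely many atoms lie outside any centred ball of radius greater than $1$. Thus $P_d$ is compact, and its support function has a minimum $\rho>1$ on the sphere. Hence $P_d$ contains the ball of radius $\rho$ and is the hull of the finitely many atoms of norm at least $(1+\rho)/2$. It is simplicial because the atoms are almost surely in general position. ∎

Let $\Pi$ be the orthogonal projection onto an $m$-dimensional subspace, identified with $\mathbb R^m$, where $1\le m\le d$. By §2.1, the projected atoms outside the closed unit ball form a copy of $\zeta_m$. Their hull contains that ball by Lemma 1, so the other projected atoms do not change it. Thus
$$\Pi P_d\ \text{ has the same law as }\ P_m. \tag{6}$$

### 2.3 Two facts about angles

The first fact is the interpretation of angle deficiencies through projections. It goes back to Perles and Shephard [14], Shephard [15] and Grünbaum [5].

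**Lemma 2.** *Let $P\subset\mathbb R^d$ be a $d$-dimensional polytope and let $0\le k\le d-3$. Let $L$ be a uniform random two-dimensional linear subspace, and let $\Pi$ be the orthogonal projection onto $L^\perp$. Then*
$$f_k(P)=\mathbb E f_k(\Pi P)+\sum_{G\text{ facet of }P}\sigma_k(G).$$
*For $k\in\{d-2,d-1\}$, the identity holds without the term $\mathbb E f_k(\Pi P)$.*

*Proof.* The last assertion holds because $\sigma_{d-1}(G)=1$, and each $(d-2)$-face lies in two facets, with angle $1/2$ in each.

Let $k\le d-3$. Almost surely $L$ is *generic*, meaning that $\Pi$ is injective on every face of dimension at most $d-2$. The preimage in $P$ of a proper face of $\Pi P$ is a face of $P$. It cannot contain a $(d-2)$-face, so $\Pi$ is injective on it. Hence the $k$-faces of $\Pi P$ correspond bijectively to the $k$-faces of $P$ that are mapped into the boundary of $\Pi P$. Call the other $k$-faces of $P$ *lost*.

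Fix a $k$-face $F$, and translate $P$ so that $0$ lies in the relative interior of $F$. Let $C$ be the cone generated by $P$. Its facets are the cones $C_G$ generated by the facets $G\supset F$. Since $\operatorname{int}(\Pi P)=\Pi(\operatorname{int}P)$, the face $F$ is lost exactly when $L$ meets $\operatorname{int}C$. We claim that
$$\#\{G\supset F:\ L\cap C_G\ne\{0\}\}=2\cdot\mathbf 1_{\{F\text{ is lost}\}}. \tag{7}$$

By genericity, $L\cap\operatorname{lin}G$ is a line, and any nonzero point of $L\cap C_G$ lies in the relative interior of $C_G$. At such a point $L$ crosses into $\operatorname{int}C$. This proves (7) when $F$ is not lost.

If $F$ is lost, then $L\cap C$ is a two-dimensional cone. It contains no line, because $C\cap(-C)=\operatorname{lin}F$ meets $L$ only in $0$. So its boundary $L\cap\partial C$ consists of two rays that span $L$. Each ray lies in exactly one $C_G$, and no $C_G$ contains both. This proves (7).

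By rotation invariance, the line $L\cap\operatorname{lin}G$ is uniform in $\operatorname{lin}G$. The probability that it meets $C_G\setminus\{0\}$ is therefore twice the angle of $G$ at $F$. By (7), the probability that $F$ is lost is the sum of these angles over the facets $G\supset F$. Now sum over $F$. ∎

The second fact follows from the principle that Gaussian maps preserve mean angles; see Kabluchko–Zaporozhets [12] and Götze–Kabluchko–Zaporozhets [4].

From now on, $(\tau_i,g_i)$ are independent copies of the pair $(\tau,g)$ from §2.1, and $Z_i=g_i/\sqrt{\tau_i}$. Put
$$\Delta=[e_1/\sqrt{\tau_1},\dots,e_m/\sqrt{\tau_m}]\subset\mathbb R^m .$$

**Lemma 3.** *If the $Z_i$ take values in $\mathbb R^n$ with $n\ge m-1$, then*
$$\mathbb E\,\sigma_k([Z_1,\dots,Z_m])=\mathbb E\,\sigma_k(\Delta)=J_{m,k+1}.$$

*Proof.* The case $m=1$ is trivial. Let $m\ge2$ and condition on the $\tau_i$. The matrix with columns $g_1,\dots,g_m$ maps $\Delta$ onto $[Z_1,\dots,Z_m]$. Let $A$ be its restriction to the $(m-1)$-dimensional linear space $V$ parallel to $\Delta$. Then $A$ is almost surely injective, and $AO$ has the same law as $A$ for every orthogonal map $O$ of $V$.

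Given $A$, choose $w$ uniformly on the unit sphere of $AV$. Since $AO$ and $A$ have the same range, $(AO,w)$ has the same law as $(A,w)$. Hence $A^{-1}w$ has a rotation invariant law on $V\setminus\{0\}$.

If $C$ is the tangent cone of $\Delta$ at a face, then $AC$ is the corresponding tangent cone of $[Z_1,\dots,Z_m]$. Its mean angle is $\mathbb P(w\in AC)=\mathbb P(A^{-1}w\in C)$, which is the angle of $C$. This proves the first equality. Taking $n=m-1$ gives the second. ∎

### 2.4 Proof of the facet identity (2)

For affinely independent $x_1,\dots,x_d\in\mathbb R^d$, let $h(x)$ be the distance from $0$ to the hyperplane through them. By Lemma 1, $d$ distinct atoms span a facet exactly when $h(x)>1$ and no atom lies strictly beyond their hyperplane, as seen from $0$. The Mecke formula and (4) give
$$\mathbb E\sum_G\sigma_k(G)=\frac{\alpha^d}{d!}\int\sigma_k([x_1,\dots,x_d])\,p(h(x))\,\mu_{d,\lambda}^{\otimes d}(dx).$$
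The integrand vanishes if some $|x_i|\le1$, since then $h(x)\le1$. So we may apply (3) in each variable. With $Z_i\in\mathbb R^d$, put
$$T=\tau_1+\dots+\tau_d,\qquad S=\sigma_k([Z_1,\dots,Z_d]).$$
We obtain
$$\mathbb E\sum_G\sigma_k(G)=\frac{\alpha^d}{d!}\,\mathbb E\big[S\,e^{2T}\,p(h(Z))\big]. \tag{8}$$

*First independence: the weighted mean and the differences.* Define $W$ by
$$\frac W{\sqrt T}=\sum_{i=1}^d\frac{\tau_i}T\,Z_i,\qquad\text{that is,}\qquad W=\sum_{i=1}^d\sqrt{\frac{\tau_i}T}\;g_i .$$
Given the $\tau_i$, the vector $W$ is normal. Its conditional covariance with $Z_i$ is $\mathrm{Id}/(2\sqrt T)$, which does not depend on $i$. So it is conditionally uncorrelated with the differences $Z_i-Z_1$. Hence $W$ is independent of the family $(\tau_i,\,Z_i-Z_1)_{i\le d}$.

Choose a unit vector $u$ orthogonal to these differences, as a measurable function of them. Then $\xi=\langle W,u\rangle$ is a one-dimensional normal variable independent of the same family. In particular, $\xi$ is independent of $(S,T)$, since $S$ depends only on the differences. The point $W/\sqrt T$ lies on the hyperplane through the $Z_i$, so
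$$h(Z)=|\xi|/\sqrt T .$$

*Second independence: the sum and the proportions.* Angles are invariant under dilations. So $S$ is a function of the points $\sqrt T\,Z_i=g_i/\sqrt{\tau_i/T}$, and these are independent of $T$.

Thus $S$, $T$ and $\xi$ are independent, and
$$\mathbb E\big[S\,e^{2T}p(h(Z))\big]=\mathbb E S\cdot\mathbb E\big[e^{2T}p(|\xi|/\sqrt T)\big].$$
The first factor is $J_{d,k+1}$ by Lemma 3. The variable $T$ is gamma of shape $d\lambda/2$. So (3), with $n=1$ and with $d\lambda$ in place of $\lambda$, shows that the second factor equals
$$\int_{\mathbb R}p(|h|)\,\mu_{1,d\lambda}(dh)=2\int_1^\infty p(h)\,\mu_{1,d\lambda}(dh).$$
Substituting into (8) gives (2). ∎

### 2.5 Proof of the theorem

The first assertion is Lemma 1. Apply Lemma 2 to $P_d$, with $L$ independent of $\zeta_d$, and take expectations. By (2) and (6),
$$\mathbb E f_k(P_d)=2I_dJ_{d,k+1}+
\begin{cases}\mathbb E f_k(P_{d-2}),&k\le d-3,\\ 0,&k\in\{d-2,d-1\}.\end{cases}$$
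Since (H) passes to smaller dimensions, we may iterate. This gives (1). ∎

## 3. Two supplements

### 3.1 External angle sums

Let $\gamma(F,P)$ be the external angle of $P$ at $F$, that is, the angle of the normal cone.

**Corollary** ([3, Theorem 2.10]). *Under (H), for $1\le m\le d$,*
$$\mathbb E\sum_{F:\ \dim F=m-1}\gamma(F,P_d)=I_m .$$

*Proof.* Fix a $d$-dimensional polytope $P$, and let $\Pi$ be the projection onto a uniform $m$-dimensional subspace $E$. Almost surely $\dim\Pi F=\min(\dim F,m)$ for all faces $F$. So the facets of $\Pi P$ correspond to those $(m-1)$-faces $F$ for which $E$ meets the relative interior of the normal cone.

The intersection of $E$ with the linear span of that cone is a uniform line in the span. It meets the relative interior with probability $2\gamma(F,P)$. Thus
$$\mathbb E f_{m-1}(\Pi P)=2\sum_F\gamma(F,P).$$
Now take $P=P_d$. By (6) and (1), the mean of the left side is $\mathbb E f_{m-1}(P_m)=2I_m$. ∎

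### 3.2 The internal angle sums in closed form

To make (1) fully explicit, [3] quotes the following formula of Kabluchko [8], who obtained it for $m\lambda>1$ by solving a system of recurrence relations. We derive it from Lemma 3 in the range needed for (1). The Fourier method is classical for regular simplices, and the angles of $\Delta$ for fixed $\tau_i$ are computed in [9].

**Proposition.** *For $\lambda\ge1$, $m\ge2$ and $1\le\ell\le m$,*
$$J_{m,\ell}=\binom m\ell c_{1,m\lambda-1}\int_{-\pi/2}^{\pi/2}(\cos x)^{m\lambda-2}\Big(\frac12+\mathrm i\,c_{1,\lambda}\int_0^x\frac{dy}{(\cos y)^{\lambda}}\Big)^{m-\ell}dx .$$

*Proof.* The linear space parallel to $\Delta$ is $V=\{v:\sum_j\sqrt{\tau_j}\,v_j=0\}$. The tangent cone at the face spanned by the first $\ell$ vertices is
$$C=\{v\in V:\ v_j\ge0\text{ for }j>\ell\}.$$
Let $\theta$ be its angle. By Lemma 3 and symmetry, $J_{m,\ell}=\binom m\ell\mathbb E\theta$.

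Put $q_t(y)=(\pi t)^{-1/2}e^{-y^2/t}$ and $T=\tau_1+\dots+\tau_m$. For a function $f$ on $\mathbb R$ write $f^+=f\mathbf 1_{(0,\infty)}$. Lebesgue measure on $V$ is $\sqrt{T/\tau_1}\,dv_2\cdots dv_m$, so the substitution $y_j=\sqrt{\tau_j}\,v_j$ gives
$$\big(q_{\tau_1}*\dots*q_{\tau_\ell}*q^+_{\tau_{\ell+1}}*\dots*q^+_{\tau_m}\big)(0)=\frac{\pi^{-m/2}}{\sqrt T}\int_Ce^{-|v|^2}dv=\frac{\theta}{\sqrt{\pi T}} .$$
The angle $\theta$ depends only on the proportions $\tau_j/T$, so it is independent of $T$. Also $\mathbb E(\pi T)^{-1/2}=1/(\pi c_{1,m\lambda-1})$. Taking expectations and writing $q=\mathbb E q_\tau$, we get
$$\mathbb E\theta=\pi\,c_{1,m\lambda-1}\,\big(q^{*\ell}*(q^+)^{*(m-\ell)}\big)(0). \tag{9}$$

Let $\hat f(s)=\int e^{2\mathrm isy}f(y)\,dy$. The standard Gaussian integrals are
$$\widehat{q_t}(s)=e^{-ts^2},\qquad 
\widehat{q_t^+}(s)=\frac12e^{-ts^2}+\mathrm i\sqrt{\frac t\pi}\int_0^se^{-t(s^2-r^2)}\,dr .$$
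Averaging over $t=\tau$ yields
$$\hat q(s)=(1+s^2)^{-\lambda/2},\qquad 
\widehat{q^+}(s)=\frac12\hat q(s)+\mathrm i\,c_{1,\lambda}\int_0^s(1+s^2-r^2)^{-(\lambda+1)/2}\,dr .$$
With $s=\tan x$ and $r=\sin y/\cos x$, these become
$$\hat q(s)=(\cos x)^\lambda,\qquad 
\widehat{q^+}(s)=(\cos x)^\lambda\Big(\frac12+\mathrm i\,c_{1,\lambda}\int_0^x\frac{dy}{(\cos y)^\lambda}\Big).$$

Since $\hat q\in L^2$, both $q$ and $q^+$ lie in $L^1\cap L^2$. A convolution $f$ of at least two such functions is continuous and has an integrable Fourier transform. Hence $\pi f(0)=\int\hat f(s)\,ds$. Applying this in (9), with $ds=dx/\cos^2x$, proves the formula. ∎
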